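# Large deviations for nonlinear Hawkes processes: a general principle, terminal bursts, and a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large deviation principles for multivariate marked nonlinear Hawkes processes whose rate functions may grow linearly and whose kernels may be signed and have long memory. The results cover the empirical process, scalar compound sums, multivariate exceedance events and ruin probabilities. For log-Lipschitz rate functions we identify the rate as a specific relative entropy, and we show that the associated cumulant is differentiable when the kernels have a finite first moment. For kernels decaying like $t^{-p}$, with any $1<p<2$, the cumulant can have a corner. Thus a stable Hawkes process can undergo a first-order dynamical phase transition. Finally, for vector-valued sums at a fixed time, bursts just before the time horizon can destroy the large deviation principle. This gives a counterexample to a theorem of Karim, Laeven and Mandjes, together with a corrected statement.

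## 1. Introduction

### 1.1 Previous results

For linear Hawkes processes, large deviation principles (LDPs) come from the cluster representation. Bordenave and Torrisi [1] treated the univariate case and raised the nonlinear problem. Ruin probabilities and marks were studied in [18, 14]. Karim, Laeven and Mandjes [15] stated an LDP for multivariate compound linear processes, based on the Gärtner–Ellis theorem, and proposed process-level large deviations as a further question.

Nonlinear processes have no cluster representation, and the best results are univariate and unmarked.

- Zhu [21] proved a process-level LDP for a positive, continuous, decreasing kernel and an increasing Lipschitz rate function that is *sublinear*. Markovian kernels are treated in [22]. The recent work [19] still relies on sublinearity.
- Cattiaux, Colombani and Costa [4] allowed inhibition, for the rate function $(\nu+y)^+$ and a compactly supported kernel. They obtained deviation inequalities, and an LDP when the number of events in a renewal cycle has all exponential moments. They raised the multivariate case.

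We remove the restrictions to one dimension, to sublinear growth, and to positive, monotone or compactly supported kernels.

### 1.2 The model

Each event has a label $x=(i,\xi)\in E=\{1,\dots,d\}\times\mathbb R^k$, consisting of a type and a mark. Put $b(x)=1+|\xi|$. Let $\pi_i$ be a probability measure on $\{i\}\times\mathbb R^k$, and let $\pi=\sum_i\pi_i$.

The process $N=\{(T_n,X_n)\}$ has no events before time $0$. Events of type $i$ occur with intensity
$$\lambda_i(t)=\phi_i\Big(\sum_{T_n<t}h_i(t-T_n,X_n)\Big)$$
and receive independent labels with law $\pi_i$. We call the argument of $\phi_i$ the *input*. Given a continuous $U:E\to\mathbb R_+^m$ with $|U|\le Cb$, the compound process is
$$Z_t=\sum_{T_n\le t}U(X_n).$$

We use three assumptions.

**(A1)** Each $\phi_i:\mathbb R\to[0,\infty)$ is 1-Lipschitz; any other constant can be absorbed into $h_i$. Each $h_i$ is measurable and continuous in $x$. Moreover $|h_i(t,x)|\le b(x)g(t)$ with $g$ nonincreasing and integrable on $(0,\infty)$, and $\pi(e^{\varepsilon b})<\infty$ for some $\varepsilon>0$.

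**(A2)** There are $a_i^\pm\ge0$ such that $\phi_i(y)\le C+a_i^+y^++a_i^-y^-$ and the matrix $(\pi_j(k_i))_{ij}$ has spectral radius less than 1, where
$$k_i(x)=\int_0^\infty(a_i^+h_i^++a_i^-h_i^-)(t,x)\,dt .$$

**(A3)** For each $i$, one of the following holds:

- (a) $\phi_i>0$ and $\log\phi_i$ is Lipschitz;
- (b) $\phi_i$ is nondecreasing and $h_i(t,\cdot)\ge0$ for all large $t$.

The case $a_i^\pm=1$ of (A2) is the Brémaud–Massoulié stability condition [3]. Assumption (A2) also holds for all sublinear $\phi_i$. For nondecreasing $\phi_i$ it puts no limit on the strength of inhibition.

Case (a) of (A3) includes all Lipschitz functions bounded away from zero, as well as the softplus and logistic functions. We call the model *log-Lipschitz* if (a) holds for every $i$. Case (b) includes all linear models, and rectified linear models whose inhibition has finite range.

Let $\Omega$ be the space of counting measures on $\mathbb R\times E$ that are finite on bounded time intervals. Its topology is generated by integrals of bounded continuous functions with bounded time support. Give $\mathcal P(\Omega)$ the weak topology. With $\vartheta_s$ denoting translation by $-s$, put
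$$R_t=\frac1t\int_0^t\delta_{\vartheta_s(N|_{(0,t]})}\,ds,\qquad Y_t=(R_t,Z_t/t)\in\mathcal Y=\mathcal P(\Omega)\times\mathbb R_+^m .$$

### 1.3 Results

**Theorem 1.** *Assume (A1)–(A3). There is a convex good rate function $J$ on $\mathcal Y$ with the properties below, where*
$$\mathcal I(Q)=\inf_zJ(Q,z),\qquad I(z)=\inf_QJ(Q,z),\qquad \Lambda(\theta)=\sup_z\{\theta\cdot z-I(z)\}.$$

*(i) For open $G$, closed $F$ and every $c>1$,*
$$\liminf_{t\to\infty}\tfrac1t\log\mathbb P(Y_t\in G)\ge-\inf_GJ,$$
$$\limsup_{t\to\infty}\tfrac1t\log\mathbb P\big(Y_s\in F\text{ for all }s\in[t,ct]\big)\le-\inf_FJ .$$

*(ii) $R_t$ satisfies the LDP with rate $\mathcal I$.*

*(iii) If $m=1$, then $Z_t/t$ satisfies the LDP with rate $I$. For every $m$, the lower bound holds for all open sets, and the upper bound holds for all closed sets that are increasing or decreasing in the coordinatewise order of $\mathbb R_+^m$.*

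*(iv) If $\phi_i(y)=o(|y|)$ for all $i$ and $\pi(e^{\gamma b})<\infty$ for all $\gamma$, then $Y_t$ satisfies the LDP with rate $J$, and $\Lambda(\theta)=\lim t^{-1}\log\mathbb Ee^{\theta\cdot Z_t}<\infty$ for all $\theta$.*

*If (A3) is replaced by the assumption that all $\phi_i$ are nondecreasing, the same conclusions hold for the rate functions $\phi_i(\beta+\cdot)$, for all $\beta$ outside a countable set.*

The last assertion covers rectified linear networks with inhibition of infinite range.

**Theorem 2 (ruin).** *In the setting of Theorem 1, let $m=1$, let $z_+$ be the largest zero of $I$, and let $r>z_+$. Then*
$$\lim_{u\to\infty}\frac1u\log\mathbb P\Big(\sup_t(Z_t-rt)>u\Big)=-\theta^*,\qquad \theta^*=\sup\{\theta\ge0:\Lambda(\theta)\le r\theta\}\in(0,\infty].$$
*Under the Brémaud–Massoulié condition, $z_+$ is the only zero of $I$ and $Z_t/t\to z_+$ almost surely. The condition $r>z_+$ is then the usual net profit condition.*

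For $Q\in\mathcal P(\Omega)$, let $Q^1$ be the law of $\omega|_{(-\infty,1]}$. Let $\widehat Q$ be the law obtained by sampling the past $\omega^-=\omega|_{(-\infty,0]}$ from $Q$ and then running the Hawkes dynamics on $(0,1]$. If $Q$ is stationary and the sum of $b$ over the events in $(0,1]$ has finite mean, put
$$H(Q)=\operatorname{Ent}(Q^1\mid\widehat Q),\qquad z(Q)=\mathbb E_QZ_1 ,$$
where $\operatorname{Ent}$ is relative entropy. Otherwise put $H(Q)=\infty$.

**Theorem 3 (entropy formula).** *For a log-Lipschitz model satisfying (A1) and (A2), we have $\mathcal I=H$, and $I$ is the lower semicontinuous envelope of $z\mapsto\inf\{H(Q):z(Q)=z\}$. In particular,*
$$\Lambda(\theta)=\sup_{Q:\,H(Q)<\infty}\{\theta\cdot z(Q)-H(Q)\}.$$

The Gärtner–Ellis method needs a differentiable cumulant. The next theorem locates the critical decay exponent for this property at $p=2$.

**Theorem 4 (smoothness and phase transition).**

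*(a) In the setting of Theorem 3, if $\int_0^\infty tg(t)\,dt<\infty$, then $\Lambda$ is differentiable on the interior of its domain.*

*(b) Let $1<p<2$. Let $N_1$ be a Poisson process of rate 1, and let $N_2$ have intensity*
$$\lambda_2(t)=\mu\exp\Big(-\sum_{\sigma\in N_1,\ \sigma<t}(1+t-\sigma)^{-p}\Big).$$
*There is $\mu_0>1$ such that, for all $\mu\in(1,\mu_0)$, the function*
$$\theta\mapsto\lim_{t\to\infty}t^{-1}\log\mathbb Ee^{\theta(N_1(t)+N_2(t))}$$
*is finite on $\mathbb R$ and is not differentiable at $\theta_c=\log\frac{\mu}{\mu-1}$.*

The model in (b) is log-Lipschitz, has bounded intensities, and satisfies the Brémaud–Massoulié condition with spectral radius zero.

The last theorem shows that the upper bound in Theorem 1(iii) cannot be extended to all closed sets.

**Theorem 5 (linear models and terminal bursts).** *Consider models satisfying (A1) and (A2) with $\phi_i(y)=\nu_i+y^+$ and $h_i\ge0$.*

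*(a) If $C_j$ is the sum of $U$ over a cluster rooted at an event of type $j$, then $\Lambda(\theta)=\sum_j\nu_j(\mathbb Ee^{\theta\cdot C_j}-1)$.*

*(b) There is an unmarked bivariate model in which the vector of counts violates the upper bound with rate $I$.*

*(c) There is a model with $d=m=2$ in which $Z_t/t$ satisfies no LDP at speed $t$.*

By (a), $I$ is the rate function proposed in [15]. So (b) shows that Theorem 1 of [15] is false as stated. Our Theorems 1 and 2 show that its rate function is nevertheless correct for marginals, exceedance events and ruin.

We do not settle the case $p=2$ of Theorem 4, or whether exceptional values of $\beta$ occur in Theorem 1.

### 1.4 Method

With linear growth, a burst of order $t$ events in a bounded interval can have probability $e^{-O(t)}$. The superexponential estimates of [21] are then false. We use instead that, by the Hardy–Littlewood maximal inequality, most times are far from bursts on every scale. At those times paths can be cut and glued at subexponential cost.

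This lets us run the Ruelle–Lanford subadditive method [16, 17, 7]. Section 5 follows the Donsker–Varadhan scheme [8]. Section 6 uses two-sided partition function bounds in the spirit of Bowen [2]. Section 7 maps the model to a Widom–Rowlinson gas [20]. It then combines a random-cluster representation [5, 10] of two replicas [6] with a dyadic argument in the spirit of Dyson [9]. For phase transitions in other one-dimensional gases, see [13].

## 2. Preliminaries

For a time interval $\Delta$, define the *mass* $M(\Delta)=\sum_{T_n\in\Delta}b(X_n)$, and put $M_t=M(0,t]$. We use the same notation for any configuration. Let
$$\bar g(t)=\int_t^\infty g,\qquad \Gamma(t)=\int_0^t\bar g .$$
Then $tg(t)\to0$, $\Gamma(t)=o(t)$ and $\Gamma(\infty)=\int_0^\infty tg(t)\,dt$.

**Lemma 2.1.** *There are $\gamma,C>0$ with the following property. Suppose a point process has intensities $\ell_i$ and independent labels with laws $\pi_i$. Suppose that, for some random variable $V$,*
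$$\int_0^s\ell_i\le V+\sum_{T_n\le s}k_i(X_n)\qquad\text{for all } i \text{ and } s\le t .$$
*Then $\mathbb E\exp(\gamma M_t-CV)\le1$. In particular $N$ does not explode, and*
$$\mathbb Ee^{\gamma M_t}\le e^{C't}.\tag{2.1}$$

*Proof.* By (A2) there are $v_j>0$ with $\sum_iv_i\pi_j(k_i)=v_j-1$. Put $f=\sum_iv_ik_i+\delta b$, where $\delta=1/(2\pi(b))$. Then $f\le Cb$ and $\pi_j(f)\le v_j-\frac12$. Hence $\pi_j(e^{\varepsilon f}-1)\le\varepsilon v_j$ for small $\varepsilon>0$, and
$$\exp\Big(\varepsilon\sum_{T_n\le s}f(X_n)-\varepsilon\sum_jv_j\int_0^s\ell_j\Big)$$
is a supermartingale when stopped at any $T_n$. Its exponent is at least $\varepsilon\delta M_s-\varepsilon V\sum_jv_j$. Stop at $T_n\wedge t$ and let $n\to\infty$. For $N$ itself, take $V=Ct$. ∎

**Likelihood.** Let $\Pi_t=\sum_n\frac1{n!}(ds\,\pi(dx))^{\otimes n}$, a measure on finite configurations in $(0,t]\times E$. It factorizes over disjoint intervals. By Jacod's formula [12], $N|_{(0,t]}$ has $\Pi_t$-density
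$$D_t(\omega)=\prod_{(s,(i,\xi))\in\omega}\lambda_i(s)\cdot\exp\Big(-\sum_i\int_0^t\lambda_i\Big).$$

**Regular times.** Suppose a measure $\nu$ on $[0,\infty)$ satisfies $\nu[0,r)\le Kr$ for all $r$, and $F\ge0$ is nonincreasing. The layer-cake formula gives
$$\int F\,d\nu\le K\int_0^\infty F(r)\,dr.\tag{2.2}$$

Call a time $s$ *$K$-good* if $M(\Delta)\le K|\Delta|$ for every compact interval $\Delta\ni s$. The maximal inequality on the line gives
$$\operatorname{Leb}\{s:s\text{ is not }K\text{-good}\}\le 2M(\mathbb R)/K.\tag{2.3}$$

For configurations on $(0,t]$ and $K\ge1$, define
$$\mathrm{Reg}_K(t)=\{M(t-r,t]\le Kr\text{ for all }r>0\},$$
$$\mathrm{Tame}_K(t)=\{M(0,1]=M(t-1,t]=0,\ \ M(s,s+1]\le K\text{ for all }s\}.$$
Then $\mathrm{Tame}_K(t)\subset\mathrm{Reg}_K(t)\subset\{M_t\le Kt\}$.

**Topology.** Let $\mathcal K_K$ be the set of $Q$ with $\mathbb E_QM(\Delta)\le K|\Delta|$ for all open intervals $\Delta$. It is convex and closed. It is tight because $b\ge1$ has compact level sets. If $M_t\le Kt$, then $R_t\in\mathcal K_K$ and $|Z_t|\le CKt$. So $Y_t$ is exponentially tight by (2.1).

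Fix a convergence-determining sequence of continuous functions $f_n:\Omega\to[0,1]$, with $f_n$ depending only on the time window $[-r_n,r_n]$. We metrize $\mathcal Y$ by
$$\|(Q,z)\|=\sum_{n\ge1}2^{-n}|Q(f_n)|+|z| .$$
Put $e(L)=\sum_n2^{-n}\min(1,2r_n/L)$, which tends to $0$ as $L\to\infty$. The contribution to $tY_t$ of an interval of length $L$ changes by at most $Le(L)$ if all events outside that interval are deleted.

## 3. Proof of Theorem 1

For $B\subset\mathcal Y$, put
$$\overline S(B)=\sup_K\limsup_{t\to\infty}\tfrac1t\log\mathbb P(Y_t\in B,\ \mathrm{Reg}_K(t)),$$
$$\underline S(B)=\sup_K\liminf_{t\to\infty}\tfrac1t\log\mathbb P(Y_t\in B,\ \mathrm{Tame}_K(t)).$$
Define $J(y)=-\inf\{\overline S(G):G\text{ open},\ y\in G\}$. This function is nonnegative and lower semicontinuous. On $\mathrm{Reg}_K(t)$ the variable $Y_t$ lies in a compact set that does not depend on $t$. A finite covering therefore gives
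$$\overline S(F)\le-\inf_FJ\qquad\text{for closed }F.\tag{3.1}$$

### 3.1 Gluing

**Lemma 3.1.** *If $G$ is open and contains $(y_1+y_2)/2$, then $\underline S(G)\ge-\frac12(J(y_1)+J(y_2))$.*

*Proof.* We may assume $J(y_1),J(y_2)<\infty$. Fix a small $\varepsilon>0$. There is a $K$ for which we can find arbitrarily large $L_1,L_2$ such that the events
$$A_j=\{\|Y_{L_j}-y_j\|<\varepsilon\}\cap\mathrm{Reg}_K(L_j)$$
satisfy $\mathbb P(A_j)\ge e^{-L_j(J(y_j)+\varepsilon)}$. Below, $C$ depends only on the model and on $y_1,y_2$.

A unit of kind $j$ is a *block* of length $L_j$ followed by a *gap* of length $\varepsilon L_j$. Pack $n_1$ units of kind 1 into $(1,t/2]$ and $n_2$ units of kind 2 into $(t/2,t-1]$, with $n_1,n_2$ maximal. Let $A$ be the event that each block of kind $j$ carries a translate of a configuration in $A_j$, and that there are no other events in $(0,t]$.

On $A$, the event $\mathrm{Tame}_{2K\max(L_1,L_2)}(t)$ holds, and
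$$\|Y_t-\tfrac12(y_1+y_2)\|\le C\varepsilon+e(L_1)+e(L_2)+o(1).$$
So $A\subset\{Y_t\in G\}$ if $\varepsilon$ is small and $L_1,L_2,t$ are large. We now compare $D_t$ on $A$ with the product of the densities of the isolated blocks.

*Intensities at events.* Let $s$ lie in a block, and put $\ell=\varepsilon\min(L_1,L_2)$. Earlier blocks put mass at most $Kr$ in $(s-r,s)$, and no mass within distance $\ell$ of $s$. By (2.2) with $F(r)=g(r\vee\ell)$, their input at time $s$ has absolute value at most
$$\kappa=K(\ell g(\ell)+\bar g(\ell)),$$
which tends to $0$ as $\ell\to\infty$. In case (a) of (A3), this input multiplies the intensity by at least $e^{-C\kappa}$. In case (b) it does not lower the intensity once $\ell$ is large. There are at most $Kt$ events.

*Integrated intensities.* Compare $\lambda_i$ with the intensity of the isolated block inside each block, and with $\phi_i(0)$ outside the blocks. By the Lipschitz property and (2.2), a block of length $L$ ending at time $v$ contributes at most
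$$\sum_{(\sigma,x)\text{ in the block}}b(x)\bar g(v-\sigma)\le K\Gamma(L)=o(L)$$
to the integral of the difference. The time outside the blocks is at most $\varepsilon t+O(1)$.

For large $L_1,L_2$, integrating over $A$ thus gives
$$\mathbb P(A)\ge\mathbb P(A_1)^{n_1}\mathbb P(A_2)^{n_2}e^{-C\varepsilon t-O(1)} .$$
Since $n_jL_j\le t/2$, the lemma follows on letting $t\to\infty$ and then $\varepsilon\to0$. ∎

Taking $y_1=y_2$ gives
$$\underline S(G)\ge-\inf_GJ\qquad\text{for open }G,\tag{3.2}$$
which implies the lower bound in (i). Since $\underline S\le\overline S$, the lemma also shows that $J$ is midpoint convex. Being lower semicontinuous, it is convex. The lower bound and exponential tightness make $J$ good. Hence $\mathcal I$ and $I$ are convex and good.

On $\mathrm{Reg}_K(t)$ the variable $Z_t/t$ is bounded. Covering its range by small cubes and using (3.1) and (3.2), we obtain
$$\Lambda(\theta)=\sup_K\limsup_t\tfrac1t\log\mathbb E[e^{\theta\cdot Z_t};\mathrm{Reg}_K(t)]=\sup_K\liminf_t\tfrac1t\log\mathbb E[e^{\theta\cdot Z_t};\mathrm{Tame}_K(t)].\tag{3.3}$$

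### 3.2 Upper bounds

**(i)** Suppose $M_{ct}\le K_0t$, and put $K=4K_0/(c-1)$. By (2.3), $\mathrm{Reg}_K(s)$ holds for at least half of the times $s\in[t,ct]$. Therefore
$$\mathbb P(Y_s\in F\ \ \forall s\in[t,ct])\le\mathbb P(M_{ct}>K_0t)+\frac2{(c-1)t}\int_t^{ct}\mathbb P(Y_s\in F,\mathrm{Reg}_K(s))\,ds .$$
Apply (3.1) and (2.1), and let $K_0\to\infty$. The choice $F=\mathcal Y$ shows that $\min J=0$.

**(ii)** For $s\in[t,ct]$ we have $\|R_s-R_t\|\le2(c-1)+e(t)$. If $R_t$ lies in a closed set $F$ and $t$ is large, then $R_s$ stays in the closed $3(c-1)$-neighbourhood of $F$ throughout $[t,ct]$. Apply (i) and let $c\downarrow1$, using that $\mathcal I$ is good.

**(iii)** Each coordinate of $Z$ is nondecreasing. Suppose $Z_t/t\in F$. If $F$ is increasing, then $Z_s/s\in c^{-1}F$ on $[t,ct]$. If $F$ is decreasing, then $Z_s/s\in cF$ on $[t/c,t]$. In both cases apply (i) and let $c\downarrow1$.

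Now let $m=1$, let $F$ be any closed set, and let $I(z_0)=0$. Let $z'\le z_0\le z''$ be the points of $F$ nearest to $z_0$ on each side, omitting a side if it contains none. Then $F\subset[0,z']\cup[z'',\infty)$. By convexity, the infima of $I$ on these intervals are $I(z')$ and $I(z'')$. This gives the full upper bound.

**(iv)** By sublinearity, for each $a>0$ there is $C_a$ with $\sum_i\int_s^t\lambda_i\le C_a(t-s)+aM_t$. Put $c_\gamma=\pi(e^{\gamma b}-1)$. The exponential supermartingale gives
$$\mathbb E\exp\big(\gamma M(s,t]-c_\gamma C_a(t-s)-c_\gamma aM_t\big)\le1.\tag{3.4}$$
Hence
$$\mathbb P(M(t,ct]>\eta t,\ M_{ct}\le Kt)\le\exp\big(-t[\gamma\eta-c_\gamma C_a(c-1)-c_\gamma aK]\big).$$
Given $\eta>0$, choose $K$ and $\gamma$ large, then $a$ small, then $c$ close to 1. Outside an event with an arbitrarily large exponential rate of decay, we get $\|Y_s-Y_t\|\le C\eta$ on $[t,ct]$. The upper bound follows from (i).

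Taking $s=0$ in (3.4) shows that (2.1) holds for every $\gamma$, with a constant depending on $\gamma$. Varadhan's lemma then identifies $\Lambda$.

### 3.3 Removing (A3)

Assumption (A3) was used only in Lemma 3.1. Suppose all $\phi_i$ are nondecreasing, and index all objects by the shift $\beta$. Assumptions (A1) and (A2) hold for every $\beta$.

For $\beta'>\beta$ we have $D_t^{\beta'}\ge e^{-d(\beta'-\beta)t}D_t^\beta$. So $\beta\mapsto\underline S_\beta(G)+d\beta$ is nondecreasing, with values in $[-\infty,\infty)$. Outside a countable set of $\beta$, it is right-continuous simultaneously for all $G$ in a countable base of $\mathcal Y$.

Repeat the proof of Lemma 3.1, measuring the blocks under $\mathbb P_\beta$ and the glued event under $\mathbb P_{\beta'}$. Once $\kappa\le\beta'-\beta$, no intensity at an event is lowered. The total integrated intensity gains at most a further $d(\beta'-\beta)t$. Thus
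$$\underline S_{\beta'}(G)\ge-\tfrac12(J_\beta(y_1)+J_\beta(y_2))-d(\beta'-\beta).$$
For nonexceptional $\beta$, let $\beta'\downarrow\beta$. This gives Lemma 3.1 for sets in the base, and hence for all open sets. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

For $\theta\ge0$, the inequality $\Lambda(\theta)\le r\theta$ means that $I(z)\ge\theta(z-r)$ for all $z$. So
$$\theta^*=\inf_{z>r}\frac{I(z)}{z-r}.$$
By convexity, $\theta^*\ge I(r)/(r-z_+)>0$.

*Lower bound.* Take $z>r$ and $\tau>1/(z-r)$. Ruin occurs if $Z_{\tau u}/(\tau u)>r+1/\tau$. This event has probability at least $e^{-u\tau I(z)-o(u)}$. Optimize over $\tau$ and $z$.

*Upper bound.* Fix $0<\delta<1/r$. Ruin during $((j-1)\delta u,j\delta u]$ forces
$$\frac{Z_{j\delta u}}{j\delta u}\ge r+\frac{1-r\delta}{j\delta}.$$
For each fixed $j$, the probability of this event decays in $u$ at exponential rate at least $(1-r\delta)\theta^*$. Also $\mathbb P(Z_t\ge rt)\le e^{-ct}$ for some $c>0$ and all large $t$, so the terms with $j>j_0$ sum to $O(e^{-cj_0\delta u})$. Let $u\to\infty$, then $j_0\to\infty$, then $\delta\to0$.

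*Uniqueness of the zero.* Assume (A2) with $a_i^\pm=1$. Let $N^L$ be the process restarted from an empty history at each multiple of $L$. Construct $N$ and $N^L$ by thinning the same Poisson measure, as in [3]. Their symmetric difference $\mathcal D$ has intensities $|\lambda_i-\lambda_i^L|$. For $s\le t=nL$,
$$\int_0^s|\lambda_i-\lambda_i^L|\le\sum_{(\sigma,x)\in\mathcal D,\ \sigma\le s}k_i(x)+\sum_{j\le n}W_j,$$
where the $W_j$ are independent copies of $W(L)=\sum_{T_l\le L}b(X_l)\bar g(L-T_l)$.

Since $\int_0^T\mathbb EW(L)\,dL\le\Gamma(T)\,\mathbb EM_T=o(T^2)$, we can choose $L$ with $\mathbb EW(L)/L$ as small as we like. Fix $\varepsilon>0$. For a suitable $L$, Lemma 2.1 and Chernoff's bound show that, outside an event of exponentially small probability,

- $\mathcal D$ has mass at most $\varepsilon t$ in $(0,t]$, and
- $|Z^L_t/t-\mathbb EZ_L/L|\le\varepsilon$.

By the large deviation lower bound, all zeros of $I$ lie within $C\varepsilon$ of $\mathbb EZ_L/L$. So the zero is unique. Almost sure convergence follows from the upper bound, the Borel–Cantelli lemma and the monotonicity of $Z$. ∎

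## 5. Proof of Theorem 3

Write $D_L(\omega\mid\omega^-)$ for the likelihood on $(0,L]$ when the input of the past $\omega^-$ is included.

**Lemma 5.1 (cutting).** *In a log-Lipschitz model, suppose $M[-r,0]\le Kr$ and $M[0,r]\le Kr$ for all $r>0$. Then*
$$|\log D_L(\omega\mid\omega^-)-\log D_L(\omega)|\le CK^2\Gamma(L).$$

*Proof.* By (2.2), the input of the past at time $s>0$ is at most $K\bar g(s)$ in absolute value. It changes the total integrated intensity by at most $dK\Gamma(L)$. It changes the sum of the log-intensities by at most $CK\sum_{0<T_n\le L}\bar g(T_n)$, and this is at most $CK^2\Gamma(L)$ by (2.2). ∎

**Step 1: lower semicontinuity.** For $Q\in\mathcal K_K$, stationary or not, put $H_0(Q)=\operatorname{Ent}(Q^1\mid\widehat Q)$. The past acts on $(0,1]$ only through the functions
$$u_i(s)=\sum_{(\sigma,x)\in\omega^-}h_i(s-\sigma,x).$$
Events before time $-r$ contribute at most $K\bar g(r)$ to $\mathbb E_Q\|u_i\|_{L^1(0,1)}$. In particular $u_i\in L^1$ almost surely, and $\widehat Q$ is well defined by Lemma 2.1.

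Coupling two processes until their first discrepancy shows that inputs $u$ and $u'$ give laws at total variation distance at most $\sum_i\|u_i-u_i'\|_{L^1}$. So ignoring the input of events before $-r$ changes $\widehat Q$ by at most $dK\bar g(r)$, uniformly on $\mathcal K_K$.

The input from $(-r,0]$ is an $L^1$-continuous function of $\omega$ at every $\omega$ with no event at $-r$ or $0$. This follows from continuity of $h_i$ in $x$ and continuity of translation in $L^1$. Under a law in $\mathcal K_K$, a fixed time almost surely carries no event.

It follows that the affine maps $Q\mapsto Q^1$ and $Q\mapsto\widehat Q$ are weakly continuous on $\mathcal K_K$. Relative entropy is jointly convex and lower semicontinuous. Hence $H_0$ is convex and lower semicontinuous on $\mathcal K_K$.

**Step 2: $H\le\mathcal I$.** Suppose $\mathcal I(Q)<\infty$. By (2.1) and the lower bound, there is a $K$ such that, for every $\varepsilon>0$ and all large $t$, the event
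$$A=\{\|R_t-Q\|<\varepsilon,\ M_t\le Kt\}$$
has probability at least $e^{-t(\mathcal I(Q)+\varepsilon)}$.

Let $\mathbb P^*=\mathbb P(\cdot\mid A)$, and let $Q_s$ be the law of $\vartheta_s(N|_{(0,t]})$ under $\mathbb P^*$. Let $\mathcal E(s)$ be the relative entropy of $\mathbb P^*$ with respect to $\mathbb P$ up to time $s$. Then $0\le\mathcal E(s)\le-\log\mathbb P(A)$. The chain rule gives $H_0(Q_s)=\mathcal E(s+1)-\mathcal E(s)$ for $s\le t-1$. By convexity, $\bar Q=\frac1{t-1}\int_0^{t-1}Q_s\,ds$ satisfies
$$H_0(\bar Q)\le\frac t{t-1}(\mathcal I(Q)+\varepsilon).$$
Moreover $\bar Q\in\mathcal K_{2K}$ and $\|\bar Q-Q\|\le\varepsilon+O(1/t)$. Each fixed shift changes $\bar Q$ by $O(1/t)$ in total variation. Let $t\to\infty$ and $\varepsilon\to0$. We find that $Q$ is stationary and lies in $\mathcal K_{2K}$, and Step 1 gives $H(Q)\le\mathcal I(Q)$.

**Step 3: $J(Q,z(Q))\le H(Q)$.** Suppose $H(Q)<\infty$, and let $\rho=dQ^1/d\widehat Q$. By stationarity, the conditional law of $\omega|_{(0,n]}$ given $\omega^-$ has $\Pi_n$-density
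$$q_n=D_n(\omega\mid\omega^-)\prod_{j=0}^{n-1}\rho(\vartheta_j\omega).$$

Under $Q$, time $0$ is almost surely $K$-good for some $K$. Indeed, there is no event at $0$, and $M[-r,r]/r$ has a finite limit as $r\to\infty$. Lemma 5.1 and the ergodic theorem therefore give, $Q$-almost surely,
$$\tfrac1n\log(q_n/D_n)\to\eta,\qquad Y_n\to Y_\infty,$$
where $\mathbb E_Q\eta=H(Q)$ and $Y_\infty$ has mean $(Q,z(Q))$.

Let $G$ be open, and suppose $Q(Y_\infty\in G,\ \eta<a)>0$. By stationarity, $\inf_nQ(\mathrm{Reg}_K(n))\to1$ as $K\to\infty$. So for some $K$, some $\delta>0$ and all large $n$,
$$\delta\le Q(Y_n\in G,\ \mathrm{Reg}_K(n),\ q_n\le e^{an}D_n)\le e^{an}\,\mathbb P(Y_n\in G,\ \mathrm{Reg}_K(n)).$$
Thus $\overline S(G)\ge-a$. Letting $G$ range over a countable base and $a$ over the rationals gives $J(Y_\infty)\le\eta$ almost surely. Jensen's inequality yields $J(Q,z(Q))\le H(Q)$.

Together with Step 2, this proves $\mathcal I=H$. It also gives $I(z(Q))\le H(Q)$.

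**Step 4: the formula for $I$.** Let $I(z)<\infty$ and $\varepsilon>0$. By (3.2), for some $K$ and all large $t$,
$$\mathbb P(|Z_t/t-z|<\varepsilon,\ \mathrm{Tame}_K(t))\ge e^{-t(I(z)+\varepsilon)}.$$

Let $\mathcal C$ be the closed set of laws under which every open unit interval has mass at most $K$, almost surely. Take a continuous probability density $\psi$ supported in $(0,1)$, and put
$$\tilde z(Q)=\mathbb E_Q\sum_{(s,x)\in\omega}\psi(s)U(x).$$
The map $\tilde z$ is continuous on $\mathcal C$, and it equals $z(Q)$ for stationary $Q$. On $\mathrm{Tame}_K(t)$ we have $R_t\in\mathcal C$ and $\tilde z(R_t)=Z_t/t$.

Apply Theorem 1(ii) to the closed set $\{Q\in\mathcal C:|\tilde z(Q)-z|\le\varepsilon\}$. It yields a $Q$ with $H(Q)\le I(z)+\varepsilon$ and $|z(Q)-z|\le\varepsilon$. This completes the proof. ∎

## 6. Proof of Theorem 4(a)

Let $\mathrm{Reg}^2_K(L)$ be the event that $M(0,r]\le Kr$ and $M(L-r,L]\le Kr$ for all $r\le L$. Put
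$$w_L(\theta)=\mathbb E[e^{\theta\cdot Z_L};\mathrm{Reg}_K^2(L)].$$
The concatenation of two such configurations is again of this kind. By Lemma 5.1, its likelihood equals the product of the two likelihoods up to a factor $e^{\pm C_K}$, where $C_K=CK^2\Gamma(\infty)<\infty$.

**Upper bound.** Concatenation gives $w_{nL}\ge(e^{-C_K}w_L)^n$. By (3.3), for all $K$, $L$ and $\theta$,
$$w_L(\theta)\le e^{C_K+L\Lambda(\theta)}.\tag{6.1}$$

**Lower bound.** Fix $\theta_0$ in the interior of the domain of $\Lambda$. Choose $q>1$ and a compact neighbourhood $\Theta$ of $\theta_0$ such that $\Theta$ and $q\Theta$ lie in that interior. We claim that there is a $K$ with
$$w_L(\theta)\ge\tfrac14e^{-3C_K+L\Lambda(\theta)}\qquad\text{for all }L>0,\ \theta\in\Theta.\tag{6.2}$$

Hölder's inequality, (3.3) and (2.1) give, for every $K_1$,
$$\limsup_T\tfrac1T\log\mathbb E[e^{\theta\cdot Z_T};\mathrm{Tame}_{K_1}(T),M_T>K_0T]\le\tfrac1q\Lambda(q\theta)+(1-\tfrac1q)(C'-\gamma K_0).$$
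Fix $K_0\ge1$ so that the right side is below $\Lambda(\theta)-1$ on $\Theta$, and put $K=20K_0$. Given $\theta\in\Theta$ and $\varepsilon\in(0,1)$, (3.3) provides $K_1\ge K$ such that, for large $T$,
$$\mathbb E[e^{\theta\cdot Z_T};\mathrm{Tame}_{K_1}(T),M_T\le K_0T]\ge e^{T(\Lambda(\theta)-\varepsilon)}.\tag{6.3}$$

Take $T=nL$. For each configuration in (6.3), the times that are not $K$-good have measure at most $T/10$. So for at least half of the offsets $u\in(0,L)$, at most $n/5$ of the grid points $u+jL$, $0\le j<n$, fail to be good. By Fubini's theorem there is a single $u$ for which such configurations carry at least half of the weight in (6.3).

Cut each of these configurations at all good grid points. There are at most $2^n$ possible sets of cuts, and each cut changes the likelihood by a factor of at most $e^{C_K}$. The interior pieces satisfy $\mathrm{Reg}_K^2$, and the two end pieces satisfy $\mathrm{Reg}^2_{K_1}$. For $n\ge10$, at least $n-1-2n/5\ge n/2$ interior pieces have length exactly $L$. Using (6.1) for the other pieces, we get
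$$\tfrac12e^{T(\Lambda(\theta)-\varepsilon)}\le2^ne^{2nC_K+2C_{K_1}+T\Lambda(\theta)}\big(e^{-C_K-L\Lambda(\theta)}w_L(\theta)\big)^{n/2}.$$
Take $n$-th roots, let $n\to\infty$, and then let $\varepsilon\to0$. This proves (6.2).

**No corner.** Let $a_-\le a_+$ be the one-sided derivatives of $s\mapsto\Lambda(\theta_0+sv)$ at $0$. Define measures on $\mathbb R$ by
$$\nu_L(B)=e^{-L\Lambda(\theta_0)}\,\mathbb E[e^{\theta_0\cdot Z_L};\ \mathrm{Reg}_K^2(L),\ v\cdot Z_L/L\in B].$$
They have a common compact support and total mass at most $e^{C_K}$. Apply (6.1) and (6.2) at $\theta_0+sv/L$. With $c=\frac14e^{-3C_K}$, every limit point $\nu$ as $L\to\infty$ satisfies
$$c\,e^{\max(sa_-,sa_+)}\le\int e^{sy}\,\nu(dy)\le e^{C_K}e^{\max(sa_-,sa_+)}\qquad(s\in\mathbb R).$$
Letting $s\to\pm\infty$ shows that $\nu$ is supported in $[a_-,a_+]$ and has mass at least $c$ at each endpoint. Hence $\liminf_L\nu_L(O)\ge c$ for every open set $O$ containing $a_+$ or $a_-$.

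Now concatenate a block of length $\alpha L$ with average near $a_+$ and a block of length $(1-\alpha)L$ with average near $a_-$. This gives
$$\liminf_L\nu_L(O)\ge c^2e^{-C_K}$$
for every open set $O$ containing $\alpha a_++(1-\alpha)a_-$, where $0<\alpha<1$. If $a_-<a_+$, there are arbitrarily many disjoint sets of this kind, which contradicts the bound on the total mass.

So $a_-=a_+$ for every direction $v$, and the convex function $\Lambda$ is differentiable at $\theta_0$. ∎

## 7. Proof of Theorem 4(b)

In this section $g(t)=(1+t)^{-p}$ and $Z=(N_1,N_2)$. Theorem 1(iv) applies, so $\Lambda$ is the limiting cumulant and is finite.

**Step 1: a hidden symmetry.** For $\theta_2>0$, put $z_1=e^{\theta_1}$ and $z_2=\mu(e^{\theta_2}-1)$. Given $N_1$, the process $N_2$ is Poisson, so
$$\mathbb E[e^{\theta_2N_2(t)}\mid N_1]=\exp\Big(z_2\int_0^t\lambda_2/\mu\Big).$$
Expanding this exponential gives $\mathbb Ee^{\theta\cdot Z_t}=e^{-t}\,\Xi_t(z_1,z_2)$, where
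$$\Xi_t(z_1,z_2)=\iint z_1^{|\xi|}z_2^{|\eta|}\exp\Big(-\sum_{\sigma\in\xi,\ \tau\in\eta,\ \sigma<\tau}g(\tau-\sigma)\Big)\,\Pi_t(d\xi)\,\Pi_t(d\eta).$$
Here $\xi$ and $\eta$ are finite subsets of $(0,t]$, and $\Pi_t$ is the reference measure without labels.

Define $\Xi_t^\circ$ in the same way on the circle $\mathbb R/t\mathbb Z$, with interaction $g_{\sigma\tau}=g((\tau-\sigma)\bmod t)$ for every pair $\sigma\in\xi$, $\tau\in\eta$. Both gases are repulsive, so their correlation functions are bounded by the corresponding products of $z_1$ and $z_2$.

The extra energy on the circle is nonnegative. Its mean under the Gibbs measure of $\Xi_t$ is at most
$$z_1z_2\int_0^t\int_0^\sigma g(\tau+t-\sigma)\,d\tau\,d\sigma\le z_1z_2\Gamma(t).$$
By Jensen's inequality, $e^{-z_1z_2\Gamma(t)}\,\Xi_t\le\Xi_t^\circ\le\Xi_t$. Therefore
$$\Psi(u_1,u_2)=\lim_{t\to\infty} t^{-1}\log\Xi_t^\circ(e^{u_1},e^{u_2})$$
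exists, is finite and convex, and satisfies
$$\Lambda(\theta_1,\theta_2)=\Psi\big(\theta_1,\log(\mu(e^{\theta_2}-1))\big)-1.\tag{7.1}$$
Reflecting the circle and exchanging $\xi$ with $\eta$ preserves the energy. So $\Psi$ is symmetric.

**Step 2: dense cells.** Take $z_1=z_2=z\ge12$ and $t=2^n$, and work under the Gibbs measure on the circle. We have $\Xi_t^\circ(z,z)\ge e^{zt}$, by taking $\eta$ empty, and $\Xi_t^\circ(z/4,z/4)\le e^{zt/2}$. Convexity in $\log z$ gives
$$\mathbb E(|\xi|+|\eta|)\ge\frac{zt}{2\log4}\ge\frac{zt}3 .$$
By rotation invariance and the symmetry, the number of points of either species in a unit arc has mean at least $z/6$. Its second moment is at most $z^2+z\le2z^2$. By the Paley–Zygmund inequality, this number is at least $k=\lfloor z/12\rfloor$ with probability at least $c_0=1/288$.

**Step 3: two replicas.** Let $(\xi,\eta)$ and $(\xi',\eta')$ be independent samples. Put $A=\xi\cup\xi'$ and $B=\eta\cup\eta'$. Give spin $+$ to the points of $\xi$ and $\eta'$, and spin $-$ to those of $\xi'$ and $\eta$.

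A point of $A$ and a point of $B$ belong to the same replica exactly when their spins differ. So, given $(A,B)$, the spins have weight
$$\prod_{\sigma\in A,\ \tau\in B}\exp(-g_{\sigma\tau}\mathbf 1\{s_\sigma\ne s_\tau\}).$$
This is a ferromagnetic Ising model in zero field. Its total spin is $V-V'$, where $V=|\xi|-|\eta|$ and $V'=|\xi'|-|\eta'|$.

We use two standard facts about such models on finite graphs [11, Sections 1.4 and 3.4].

- The spins are obtained by giving independent fair signs to the clusters of the random-cluster model with $q=2$ and edge parameters $p_{\sigma\tau}=1-e^{-g_{\sigma\tau}}$.
- That model stochastically dominates independent percolation with edge probabilities $p_{\sigma\tau}/(2-p_{\sigma\tau})$.

Conditioning on the sign of the largest cluster shows that $\mathbb E|V-V'|$ is at least its expected size. Also $p_{\sigma\tau}/(2-p_{\sigma\tau})\ge1-e^{-g_{\sigma\tau}/2}$. Hence $2\mathbb E|V|$ is at least the expected size of the largest cluster when edges are open independently with probabilities $1-e^{-g_{\sigma\tau}/2}$.

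**Step 4: a macroscopic cluster.** For each dyadic interval $\Delta\subset[0,t)$ of length at least 2, we construct a connected set in $\Delta$. It consists of $n_\Delta$ points of $A$ and $n_\Delta$ points of $B$, and it may be empty.

Let $|\Delta|=2$. Take the first $k$ points of $A$ in the left half and the first $k$ points of $B$ in the right half, provided they exist and form a connected graph. Otherwise take the empty set. All relevant edge probabilities are at least $1-e^{-g(2)/2}$. So for large $k$ this random bipartite graph is connected with probability at least $\frac12$. Step 2 and the independence of $\xi$ and $\eta'$ give $\mathbb En_\Delta\ge kc_0^2/2$.

Let $|\Delta|=\ell\ge4$, and let the sets in the two halves have parameters $n'$ and $n''$. There are $n'n''$ edges from $A$-points of the left set to $B$-points of the right set. None of them has been examined, and each has $g_{\sigma\tau}\ge g(\ell)$. If one is open, take the union of the two sets. Otherwise keep the larger set. The conditional expectation of the loss $n'+n''-n_\Delta$ is at most
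$$\sup_{a\ge0}a\,e^{-a^2g(\ell)/2}\le g(\ell)^{-1/2}.$$

Summing over scales gives
$$\frac1t\,\mathbb En_{[0,t)}\ge\frac{kc_0^2}4-\sum_{j\ge2}2^{-j}(1+2^j)^{p/2}.$$
The series converges because $p<2$. So there is $z_0>1$ such that $\mathbb E|V|\ge t/2$ for all $z\ge z_0$ and all $n\ge1$.

**Step 5: the corner.** Since $V$ is symmetric, Jensen's inequality gives $\mathbb Ee^{sV}\ge\frac12e^{|s|t/2}$. With $u=\log z$, this means
$$\Psi(u+s,u-s)\ge\Psi(u,u)+|s|/2 .$$
Hence $\Psi$ has a subgradient $(\rho_1,\rho_2)$ at $(u,u)$ with $\rho_1-\rho_2\ge\frac12$. By symmetry, $(\rho_2,\rho_1)$ is also a subgradient there.

Let $1<\mu<\mu_0:=z_0/(z_0-1)$ and $z=\mu/(\mu-1)$, so that $z>z_0$. The curve $\theta\mapsto(\theta,\log(\mu(e^\theta-1)))$ passes through $(u,u)$ at $\theta_c=\log z$, with velocity $(1,\mu)$. By (7.1), the one-sided derivatives of $\theta\mapsto\Lambda(\theta,\theta)$ at $\theta_c$ differ by at least
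$$(\rho_2+\mu\rho_1)-(\rho_1+\mu\rho_2)\ge(\mu-1)/2>0.\qquad ∎$$

## 8. Proof of Theorem 5

**(a)** In the cluster representation, let $Z_t^*$ be the sum of $U$ over all clusters whose roots arrive in $(0,t]$. It is compound Poisson, with
$$\mathbb Ee^{\theta\cdot Z^*_t}=e^{t\Lambda_0(\theta)},\qquad\Lambda_0(\theta)=\sum_j\nu_j(\mathbb Ee^{\theta\cdot C_j}-1).$$

On $\mathrm{Reg}_K(t)$, (2.2) shows that with conditional probability at least $e^{-dK\Gamma(t)}$ no event in $(0,t]$ has a child after $t$. In that case $Z_t^*=Z_t$. By (3.3), $\Lambda\le\Lambda_0$.

Conversely, fix $K$. Let $G_j$ be the event that the clusters rooted in $(j-1,j]$ have total mass at most $K$ and end before time $j+K$. Put $t=n+K+1$. If $G_1,\dots,G_n$ hold and no root arrives in $(n,t]$, then $\mathrm{Reg}_K(t)$ holds and $Z_t=Z_n^*$. By independence and (3.3),
$$\Lambda(\theta)\ge\log\mathbb E[e^{\theta\cdot Z_1^*};G_1].$$
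Letting $K\to\infty$ gives $\Lambda\ge\Lambda_0$.

**(b)** Take $Z=(N_1,N_2)$ and
$$\lambda_1(t)=1+\tfrac12N_1[t-1,t),\qquad\lambda_2(t)=1+N_1[t-10,t).$$
The spectral radius is $\frac12$. Let $\theta=(5,-\log2)$.

Consider a cluster rooted at an event of type 1. Given that it has $S$ events of type 1, its number of events of type 2 is Poisson with mean $10S$. So $\mathbb Ee^{\theta\cdot C_1}=\mathbb E[e^{5S}e^{-5S}]=1$. Also $\mathbb Ee^{\theta\cdot C_2}=\frac12$. Hence $\Lambda(\theta)=-\frac12$, and
$$I(1,0)\ge5.5 .$$

Now put $n$ events of type 1 in $(n-1,n]$ and no other events in $(0,n]$. The total integrated intensity is at most $2n+n/2+n$. Therefore
$$\mathbb P\big(Z_n/n=(1,0)\big)\ge\frac{e^{-3.5n}}{n!}\prod_{j=0}^{n-1}\Big(1+\frac j2\Big)\ge2^{-n}e^{-3.5n}\ge e^{-4.2n}.$$
So the upper bound fails for the closed set $\{(1,0)\}$. The burst is cheap because most of its children of type 2 fall after the horizon.

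*Remark.* The same example gives $\mathbb Ee^{\theta\cdot Z_n}\ge e^{0.8n}$, although $\Lambda(\theta)=-\frac12$. The step that fails in [15] is the dominated convergence in Lemma 1, for $\theta$ with coordinates of both signs.

The example survives small perturbations that make all four kernels nonzero and make the marks and claims random but close to their present values. For the probability bound this is immediate. For $\Lambda(\theta)$, the fixed-point equation of the cluster generating functions has an invertible Jacobian at $(1,\frac12)$. The perturbed equation thus has a nearby solution, and the generating functions, being the minimal solution, lie below it.

**(c)** Let $b_1=1$ and $b_{k+1}=\exp(2b_k^2)$. Events of type 1 form a Poisson process of rate 1. Each has a mark $B$, with $\mathbb P(B=b_k)=ce^{-b_k}$, and a claim $(B,0)$. Events of type 2 have claim $(0,1)$. Their intensity at time $t$ is $1$ plus the sum of the marks of the type 1 events in $[t-10,t)$. Assumptions (A1) and (A2) hold.

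At $t=b_k$, consider a single event in $(t-1,t]$ with mark $t$, and no other events. This gives
$$\mathbb P\big(Z_t/t=(1,0)\big)\ge ce^{-4t}.$$

Now take $t=\exp(b_k^2)$ and $\varepsilon=1/20$. Let $O$ be the open ball of radius $\varepsilon$ around $(1,0)$. If $Z_t/t\in O$, then all marks up to time $t$ are at most $b_k$, because $b_{k+1}=t^2$. There are two cases.

- The interval $(t-10,t]$ contains at least $\varepsilon t/b_k$ events of type 1. By the Poisson tail bound, this has probability at most $\exp(-\varepsilon tb_k(1+o(1)))$.
- Otherwise, the marks before time $t-10$ sum to at least $(1-2\varepsilon)t$, so $\int_0^t\lambda_2\ge10t$. Given the events of type 1, Chernoff's bound shows that $N_2(t)\le\varepsilon t$ has probability at most $2^{\varepsilon t}e^{-5t}$.

Hence $\mathbb P(Z_t/t\in O)\le e^{-4.5t}$ for large $k$ along this sequence. In any LDP, the upper bound would force the rate at $(1,0)$ to be at most $4$, and the lower bound would force it to be at least $4.5$. So no LDP holds. ∎
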